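\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\epsilon}

\begin{document}

\begin{center}
{\bf\Large Classical Dynamics with Arrow of Time\\[2mm]
for Non-Commuting Energy and Decay Operators}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm

\begin{abstract}
We consider the classical limit of quantum theory with complex time and a
non-Hermitian Hamiltonian. Asadov and Kechkin found an arrow of time in this
limit, assuming that the energy operator $E$ commutes with the decay operator
$\Gamma$. We remove this assumption. On a time scale $N\to\infty$, the
classical decay rate is non-increasing for all initial states, provided that
the sum of the $N$ largest positive eigenvalues of $i[E,\Gamma]/\hbar$ tends
to zero. No weaker bound on the eigenvalue sums is sufficient. In particular, a
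commutator of vanishing trace norm preserves the arrow on every time scale. The
result covers the isothermal and adiabatic regimes, and contact with any bath of
non-negative heat capacity. Its proof determines, up to absolute constants, the
largest possible failure of logarithmic convexity of the norm of the state. For
systems with pure point energy spectrum we also bound the growth of the
instantaneous decay rate, again with the optimal order.
\end{abstract}

\vskip 0.5cm

PACS No(s).\,: 05.30.-d,\,\,05.70.-a.

\section{Introduction}

Macroscopic processes distinguish the future from the past, although the
conservative equations of mechanics do not \cite{zeh}. One response is to modify
the dynamics so that it has a monotone quantity. Such an explanation has to be
stable. If monotonicity rests on an exact symmetry, one must ask whether a small
violation of that symmetry can accumulate over a long evolution and reverse the
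arrow of time.

In \cite{ak1}, Asadov and Kechkin proposed a theory of this kind. Its state
vector is holomorphic in a complex time and satisfies
\begin{equation}\label{schr}
i\hbar\,\Psi_{,\tau}={\cal H}\Psi,\qquad
\tau=t-\frac{i\hbar}{2}\beta,\qquad
{\cal H}=E-\frac{i\hbar}{2}\Gamma .
\end{equation}
Here $t$ is the physical time, $\beta$ is the inverse temperature, and the
Hermitian operators $E$ and $\Gamma$ describe energy and decay. In \cite{ak2}
they identified the classical dynamics with the motion of the most probable
values of the quantum numbers. They showed that $\Gamma$ does not increase along
this motion in the isothermal and adiabatic regimes. Their argument needs a
non-degenerate maximum of probability. It also needs a common eigenbasis of $E$
and $\Gamma$, and hence the vanishing of
\begin{equation}
C=\frac{i}{\hbar}\,[E,\Gamma].
\end{equation}

Several results are available for $C\ne0$. Graefe and Schubert \cite{gs} derived
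classical equations for Gaussian wave packets. The isothermal arrow of time
amounts to convexity of $\log\|\Psi\|^2$ in $t$. Johnsen \cite{joh} characterized
exact convexity by an inequality to be satisfied in every state, which holds in
particular for $C\le0$. For finitely many levels, however, $\tr C=0$, so that
$C\le 0$ means $C=0$. Without a sign condition, the closest result known to us
comes from the logarithmic convexity method of Agmon and Nirenberg \cite{an}, in
the form of \cite[Lemma 2]{ekpv}. It bounds the failure of convexity on an
interval of length $T$ by a multiple of $T^2\|C_+\|$, where $C_+$ is the positive
part of $C$. This protects the arrow of time only for $T\ll\|C_+\|^{-1}$.
(The inequalities for general analytic semigroups, see \cite{acm}, interpolate
with a nonlinear weight and do not give monotonicity.)

In this work we find the optimal condition in terms of the numbers
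\begin{equation}\label{eps}
\eps_k=\sup\{\tr QC:\ Q\ \text{is an orthogonal projection of rank}\le k\}.
\end{equation}
For compact $C$, this is the sum of the $k$ largest eigenvalues of $C_+$. In
general $\eps_1=\|C_+\|$, $\eps_\infty=\tr C_+$, the sequence $\eps_k\ge0$ is
non-decreasing, and $\eps_k/k$ is non-increasing. We call a sequence with these
monotonicity properties admissible. We prove that the classical dynamics on the
time scale $N$ has an arrow of time if $\eps_N\to0$. Since
$\eps_N\le\min\{N\|C_+\|,\tr C_+\}$, this includes the earlier condition, and it
removes every restriction on the time scale when $\tr C_+\to0$. No assumption is
made on the initial state, on the number of levels, or on their spacing.

Our proof uses the volumes spanned by Krylov vectors. Their relation to the Toda
equations is known \cite{dg}, also for non-Hermitian operators \cite{miura}.
Tracing a self-commutator over Krylov subspaces is familiar from the
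Berger--Shaw theorem \cite{bs}, and the cutoff with a prescribed number of
controlled derivatives is a device of Ehrenpreis (see \cite{hor}). The new step
is a maximum principle which transfers approximate convexity from the volumes to
the norm of a single vector.

\section{Classical Dynamics without Common Quantum Numbers}

We take $E$ and $\Gamma$ to be bounded operators on a separable Hilbert space.
Put $Z(t,\beta)=\|\Psi(\tau)\|^2$, with $Z(0,0)=1$, and denote averages in the
normalized state by a bar. The solution of (\ref{schr}) is
$\Psi(\tau)=e^{\tau A_0}\Psi(0)$, where $A_0=-iE/\hbar-\Gamma/2$. Along a segment
$\tau_0+s\Delta\tau$, $0\le s\le1$, the generator is $A=\Delta\tau A_0$, and
\begin{equation}\label{seg}
A+A^\dagger=-(\Delta t\,\Gamma+\Delta\beta\,E),\qquad
[A,A^\dagger]=|\Delta\tau|^2\,C .
\end{equation}

Let $X$ be any bounded operator and $y(s)=e^{sX}y(0)\neq0$. Put
$\varphi=y/\|y\|$ and $w=\langle\varphi,X\varphi\rangle$. Differentiation gives
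the standard identities
\begin{align}
(\log\|y\|^2)'&=\langle\varphi,(X+X^\dagger)\varphi\rangle,\label{d1}\\
(\log\|y\|^2)''&=\|(X-w)\varphi+(X-w)^\dagger\varphi\|^2
-\langle\varphi,[X,X^\dagger]\varphi\rangle .\label{d2}
\end{align}
Thus $\nabla\log Z=-(\bar\Gamma,\bar E)$, and
\begin{equation}\label{var}
\bar\Gamma_{,t}=\bar C-\Var\Gamma,\qquad
\bar E_{,\beta}=\frac{\hbar^2}{4}\,\bar C-\Var E .
\end{equation}

To define the classical limit, consider a family of systems labelled by an
integer $N\to\infty$, the macroscopic scale of $t$ and $\beta$. The Hilbert
space, the operators, the initial state and $\hbar$ may all depend on $N$. We
require only that $\|E\|$, $\|\Gamma\|$ and $\hbar$ stay bounded. In particular,
$\hbar$ may tend to zero at any rate. Put
\begin{equation}
F_N(t,\beta)=-\frac1N\log Z(Nt,N\beta).
\end{equation}
The gradient of $F_N$ is the pair $(\bar\Gamma,\bar E)$ at $(Nt,N\beta)$, so it is
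uniformly bounded. By the Arzel\`a--Ascoli theorem, a subsequence converges
locally uniformly to a Lipschitz function $F$. We call any such $F$ a classical
limit, and define the classical values by
\begin{equation}\label{cl}
\Gamma_c=F_{,t},\qquad E_c=F_{,\beta}.
\end{equation}
These are the weak limits of $\bar\Gamma$ and $\bar E$, that is, the limits of
their averages over macroscopic intervals. At an arbitrary point we admit as a
classical value $(\Gamma_c,E_c)$ any convex combination of limits of (\ref{cl})
from nearby points of differentiability. If $\eps_1\to0$, integration of
(\ref{var}) shows that both variances tend to zero in the mean on every
macroscopic rectangle. The limit is therefore free of quantum dispersion in $E$
and $\Gamma$.

This definition contains the dynamics of \cite{ak2}. Let $E$ and $\Gamma$ have
common eigenvectors with eigenvalues $E(n)$, $\Gamma(n)$ and initial probabilities
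proportional to $e^{-N\sigma(n)}$. Let the three functions be continuous, and let
$n$ run over $e^{o(N)}$ points that become dense in a compact set. The largest
term of $Z$ then gives
\begin{equation}
F(t,\beta)=\min_n\,[\sigma(n)+\beta E(n)+t\,\Gamma(n)]-\min_n\sigma(n).
\end{equation}
A minimizer $n_c$ is exactly the maximum of probability studied in \cite{ak2}.
The pair $(\Gamma(n_c),E(n_c))$ is the slope of a supporting plane of the concave
function $F$, and so is a classical value in our sense. This remains true if the
maximum degenerates or jumps.

A regime is a choice, for each $t$ in an interval, of $\beta(t)$ and of a
classical value at $(t,\beta(t))$. We call it stable if the increments between
any two instants satisfy
\begin{equation}\label{stable}
\Delta\beta\,\Delta E_c\ge0 .
\end{equation}
The isothermal regime $\Delta\beta=0$ and the adiabatic regime $\Delta E_c=0$ are
stable. So is contact with a bath, $E_c+E_{\rm bath}(\beta)={\rm const}$, whenever
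the function $E_{\rm bath}$ is non-increasing, which means that the heat capacity
of the bath is non-negative.

\section{Arrow of Time in Classical Dynamics}

The main result is the following. In it, $\eps_N$ denotes the number (\ref{eps})
with $k=N$, computed for the $N$-th system of the family.

\medskip\noindent
{\bf Statement 1.} {\it
{\rm(a)} If $\eps_N\to0$, every classical limit $F$ is concave. Any two classical
values satisfy
\begin{equation}\label{mono}
\Delta t\,\Delta\Gamma_c+\Delta\beta\,\Delta E_c\le0 ,
\end{equation}
and $\Gamma_c$ is non-increasing in every stable regime.

{\rm(b)} Let an admissible sequence $\kappa^{(N)}_k$ be given for each $N$, with
$\kappa^{(N)}_N\not\to0$. Then there is a family with $\eps_k\le\kappa^{(N)}_k$
for all $k$, and a classical limit of it, in which $\Gamma_c$ strictly increases
along a regime that is both isothermal and adiabatic.}

\medskip
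We derive this from an estimate for a single system. For a function on a segment,
define its defect $\delta\ge0$ as the largest amount by which it exceeds its
chord. For an admissible sequence put
\begin{equation}\label{D}
D(T)=\max_{k\ge1}\ \min\Big\{k,\ \frac{T^2\eps_k}{k}\Big\}.
\end{equation}

\medskip\noindent
{\bf Statement 2.} {\it
{\rm(a)} On every segment of length $T$ in the $\tau$-plane, and for every
initial state, the defect of $\log Z$ satisfies $\delta\le88\,D(T)$.

{\rm(b)} For every admissible sequence and every $T>0$, there is a
finite-dimensional system whose numbers (\ref{eps}) do not exceed this sequence,
and for which $\delta\ge D(T)/50$ on some real interval of length $T$.}

\medskip
Note that $D(T)\le\min\{T^2\eps_1,\,T\sqrt{\eps_\infty}\}$. The first expression
is the known quadratic bound, while the second is linear in $T$. For instance, at
constant temperature the mean of $\bar\Gamma$ over $[t,t+T]$ exceeds its mean over
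$[t-T,t]$ by at most $352\sqrt{\tr C_+}$, however large $T$ is.

We prove Statement 2(a) in four steps. Throughout, $A$ is an arbitrary bounded
operator, $x\ne0$, and $u(s)=\log\|e^{sA}x\|^2$. We write $\eps_k(A)$ for
(\ref{eps}) with $C$ replaced by $[A,A^\dagger]$. For complex constants $c,c'$ one
has $\eps_k(cA+c')=|c|^2\eps_k(A)$.

\medskip\noindent
{\it Step 1: Krylov volumes.}
Let $r\le\infty$ be the dimension of the span of $x,Ax,A^2x,\dots$, and let
$y=e^{sA}x$. Put $u_0=0$ and, for finite $j$ with $1\le j\le r$,
\[
\omega_j(s)=y\wedge Ay\wedge\dots\wedge A^{j-1}y,\qquad
u_j(s)=\log\|\omega_j(s)\|^2 .
\]
These vectors never vanish, because $e^{sA}$ is invertible and commutes with $A$.
Also $u_1=u$. We claim that
\begin{equation}\label{toda}
u_j''\ge-\eps_j(A),\qquad u_j''\ge-2a_j\sqrt{\eps_j(A)},
\end{equation}
where $a_j=\exp\frac12(u_{j+1}-2u_j+u_{j-1})$ for $j<r$, and $a_r=0$.

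Indeed, $\omega_j'=X\omega_j$, where $X$ is the sum of the actions of $A$ on the
$j$ factors. Apply (\ref{d2}), and put $a=\|(X-w)\varphi\|$,
$b=\|(X-w)^\dagger\varphi\|$. Let $e_1,e_2,\dots$ be the Gram--Schmidt basis
obtained from $y,Ay,\dots$, so that $\varphi=e_1\wedge\dots\wedge e_j$. The
operator $[X,X^\dagger]$ is the sum of the actions of $[A,A^\dagger]$ on the
factors. Hence
\[
b^2-a^2=\langle\varphi,[X,X^\dagger]\varphi\rangle
=\sum_{i\le j}\langle e_i,[A,A^\dagger]e_i\rangle\le\eps_j(A).
\]
This gives the first inequality in (\ref{toda}). It also gives
$b-a\le\sqrt{\eps_j(A)}$, and therefore
\[
u_j''\ge(b-a)^2-(b^2-a^2)=-2a(b-a)\ge-2a\sqrt{\eps_j(A)} .
\]
It remains to identify $a$. For $j=r$ the span of $e_1,\dots,e_j$ is invariant,
so $a=0$. For $j<r$, each $Ae_i$ with $i\le j$ lies in the span of
$e_1,\dots,e_{i+1}$, whence
\[
(X-w)\varphi=\langle e_{j+1},Ae_j\rangle\;
e_1\wedge\dots\wedge e_{j-1}\wedge e_{j+1}.
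\]
The component of $A^iy$ along $e_{i+1}$ has modulus
$\exp\frac12(u_{i+1}-u_i)$. The ratio of these moduli for $i=j$ and $i=j-1$ is
$|\langle e_{j+1},Ae_j\rangle|$. Thus $a=a_j$.

\medskip\noindent
{\it Step 2: a maximum principle.}
Let $k\ge1$ be an integer with $\eps_k(A)\le k^2$, and let $L\ge1$. We claim
that, for $|s|\le1$,
\begin{equation}\label{mp}
\|e^{sA}x\|^2\le e^{(6+4\log L)k}\,
\max_{\pm}\ \max_{0\le j<k}\ (Lk)^{-2j}\,\|A^je^{\pm A}x\|^2 .
\end{equation}
Normalize $x$ so that the maximum on the right equals one. For
$0\le j\le\min(k,r)$ put $v_j=u_j-j(j-1)\log(Lk)$. Hadamard's inequality gives
$v_j(\pm1)\le0$, and for $1\le j<\min(k,r)$
\begin{equation}\label{av}
a_j=Lk\,\exp\tfrac12(v_{j+1}-2v_j+v_{j-1}).
\end{equation}
Define numbers $q_j$ by
\[
q_0=0,\qquad q_j-q_{j-1}=k+2\sum_{i=j}^{k-1}\log\frac{Lk}{i}
\qquad(1\le j\le k).
\]
Then $q_k\ge k^2$, and for $1\le j<k$ we have
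\[
q_j>jk,\qquad q_{j+1}-2q_j+q_{j-1}=-2\log\frac{Lk}{j}<0 .
\]

Suppose that $v_j(s)-(2-s^2)q_j$ has a positive maximum over $|s|\le1$ and
$0\le j\le\min(k,r)$. At a maximum point, $j\ge1$, $|s|<1$ and
\begin{equation}\label{atmax}
v_j''\le-2q_j .
\end{equation}
If $j=k$, this contradicts $v_k''\ge-k^2$. If $j=r$, it contradicts $v_r''\ge0$.
In the remaining case, maximality in the index $j$ and $2-s^2\ge1$ give
\[
v_{j+1}-2v_j+v_{j-1}\le(2-s^2)(q_{j+1}-2q_j+q_{j-1})\le-2\log\frac{Lk}{j}.
\]
By (\ref{av}), $a_j\le j$. Then (\ref{toda}) yields $v_j''\ge-2jk>-2q_j$, again
contradicting (\ref{atmax}).

It follows that $u=v_1\le2q_1$ on $[-1,1]$. Finally,
\[
q_1=k+2\log\frac{(Lk)^{k-1}}{(k-1)!}\le k+2\log\frac{(Lk)^k}{k!}
\le k+2k\log(eL),
\]
which proves (\ref{mp}).

\medskip\noindent
{\it Step 3: removal of the powers of $A$.}
Fix $\ell=1/15$ and $L=\pi/(2\ell)$, so that $6+4\log L<19$. Assume again that
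$\eps_k(A)\le k^2$. Suppose that $u\le\mu$ on the two windows $|s\mp1|\le\ell$,
and that $u'(s_0)=0$ for some $|s_0|\le1$. We claim that
\begin{equation}\label{win}
u(s_0)\le\mu+22k .
\end{equation}

The function $\chi(\rho)=\cos^k(L\rho)$ has zeros of order $k$ at $\pm\ell$. It
is a convex combination of exponentials with frequencies at most $Lk$ in modulus,
so $|\chi^{(j)}|\le(Lk)^j$. For real $\xi$ put
\[
x_\xi=\int_{-\ell}^{\ell}\chi(\rho)\,e^{\rho(A-i\xi)}x\,d\rho .
\]
Integration by parts and Plancherel's theorem give, for $0\le j<k$,
\[
\int_{\mathbb R}\big\|(A-i\xi)^je^{s(A-i\xi)}x_\xi\big\|^2\,\frac{d\xi}{2\pi}
=\int_{-\ell}^{\ell}|\chi^{(j)}(\rho)|^2\,e^{u(s+\rho)}\,d\rho .
\]
Apply (\ref{mp}) to the operator $A-i\xi$ and the vector $x_\xi$. Replace the
maximum by the sum of its $2k$ terms, and integrate over $\xi$. The result is
\begin{equation}\label{pl}
\int_{-\ell}^{\ell}\chi(\rho)^2e^{u(s_0+\rho)}d\rho\le4k\ell\,e^{19k+\mu}.
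\end{equation}
For $|\rho|\le\ell/(2k)$ we have
$\chi^2\ge(1-\pi^2/(16k^2))^k\ge1-\pi^2/16$. Since $u''\ge-k^2$ and $u'(s_0)=0$,
we also have $u(s_0+\rho)\ge u(s_0)-\ell^2/8$ there. The left side of (\ref{pl})
is thus at least $\ell\,e^{u(s_0)}/(3k)$. Now (\ref{win}) follows from
$12k^2\le e^{3k}$.

\medskip\noindent
{\it Step 4: from windows to endpoints.}
Still assuming $\eps_k(A)\le k^2$, we show that the defect of $u$ on $[0,1]$ is at
most $44k$. Let $\delta(I)$ be the defect on an interval $I\subset[0,1]$, and let
$\Theta=\sup_I\delta(I)/|I|$. Since $u''\ge-\eps_1(A)$,
\begin{equation}\label{small}
\delta(I)\le\eps_1(A)|I|^2/8\le k^2|I|^2/8 .
\end{equation}
We may assume $\Theta>0$. By (\ref{small}) and continuity, the supremum is
attained on an interval $I$ of some length $h>0$. If $hk\le2$, then (\ref{small})
gives $\Theta\le k/4$.

Let $hk>2$. Subtract from $u$ its chord on $I$; this amounts to adding a real
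constant to $A$ and rescaling $x$. Now $u$ vanishes at the ends of $I$ and has the
interior maximum $m=\Theta h$. On each of the two end quarters of $I$ the defect
is at most $\Theta h/4=m/4$. Within distance $h/16$ of an end of $I$, the chord of
the corresponding quarter is also at most $m/4$. Hence $u\le m/2$ on the two end
sixteenths of $I$.

Map $I$ affinely onto $[-1-\ell,1+\ell]$. The end sixteenths become the windows
of Step 3. The new generator $A'$ is $A$ multiplied by a factor less than $h/2$.
The integer $k'=\lceil hk/2\rceil$ satisfies $k'\le hk\le k$, so
$\eps_{k'}(A')\le h^2k^2/4\le k'^2$. Applying (\ref{win}) at the maximum point, we
obtain $m\le m/2+22hk$. Thus $\Theta\le44k$, as required.

\medskip
To finish the proof of Statement 2(a), take $A=\Delta\tau A_0$, so that
$\eps_k(A)=T^2\eps_k$ by (\ref{seg}). Let $k\ge1$ be the least integer with
$T^2\eps_k\le k^2$; it exists because $\eps_k\le k\eps_1$. If $k=1$, then
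$D(T)\ge T^2\eps_1$ and (\ref{small}) suffices. If $k\ge2$, then
$T^2\eps_{k-1}/(k-1)>k-1$, so $D(T)\ge k-1\ge k/2$. Hence
$\delta\le44k\le88\,D(T)$.

For Statement 2(b), call the given sequence $\kappa_k$ and let the maximum in
(\ref{D}) be attained at $k=n$. We may assume $\kappa_n>0$. Take a spin $n/2$ with
raising operator $J_+$, and put
\begin{equation}\label{spin}
A_0=\alpha J_+,\qquad \alpha=\sqrt{\kappa_n}/n,
\end{equation}
that is, $E=-\hbar\alpha J_y$ and $\Gamma=-2\alpha J_x$. Then $C=2\alpha^2J_z$ has
at most $n$ positive eigenvalues, each at most $n\alpha^2$. By admissibility,
\[
\eps_k\le\kappa_n\min\{k/n,1\}\le\kappa_k .
\]
Starting from the lowest weight vector, we get
\begin{equation}\label{Zspin}
Z=(1+\alpha^2|\tau|^2)^n .
\end{equation}
On the real axis, $\log Z$ is concave for $\alpha t\ge1$, and its second
derivative is at most $-4n\alpha^2/25$ for $2\le\alpha t\le3$. The defect of a
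concave function does not decrease when the interval is enlarged. On
$[2/\alpha,\,2/\alpha+T]$ we therefore have
\[
\delta\ge\frac{4n\alpha^2}{25}\cdot\frac{\min\{T^2,\alpha^{-2}\}}{8}
=\frac1{50}\min\Big\{\frac{T^2\kappa_n}{n},\,n\Big\}=\frac{D(T)}{50}.
\]

We can now prove Statement 1. For $T=N$, the minimum in (\ref{D}) is at most
$N\sqrt{\eps_N}$ when $k\le N$, and at most $N\eps_N$ when $k\ge N$. Also
$D(T)\le c^2D(N)$ for $T\le cN$ and $c\ge1$. A fixed segment of the macroscopic
$(t,\beta)$-plane corresponds to a $\tau$-segment of length at most $cN$, with
$c\ge1$ independent of $N$. By Statement 2(a), the defect of $-F_N$ on it is at
most
\[
88\,c^2\max\{\sqrt{\eps_N},\,\eps_N\}\longrightarrow0 .
\]
So $F$ is concave. For a finite concave function, the convex hull of the limits
of gradients at a point is the set of slopes of the supporting planes there
\cite[Theorem 25.6]{rock}. Adding the supporting plane inequalities at two points
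gives (\ref{mono}). Together with (\ref{stable}), it gives $\Delta\Gamma_c\le0$
whenever $\Delta t>0$. This proves (a).

For (b), choose $\lambda>0$ such that $\kappa_N^{(N)}\ge\lambda^2$ for infinitely
many $N$. For these $N$, use the spin system with $n=N$ and $\alpha=\lambda/N$;
for the others take $E=\Gamma=0$. The operators are uniformly bounded, and
$\eps_k\le\kappa_k^{(N)}$ as above. Let $\hbar\to0$. Along the chosen subsequence,
(\ref{Zspin}) gives
\[
F=-\log(1+\lambda^2t^2),\qquad E_c=0,\qquad
\Gamma_c=-\frac{2\lambda^2t}{1+\lambda^2t^2}.
\]
Any regime with constant $\beta$ is also adiabatic, and $\Gamma_c$ strictly
increases for $t>1/\lambda$. This completes the proof.

As an application, add transitions between the quantum numbers to the theory of
\cite{ak2}. Let $E=E_0+\hbar gV$, where $[E_0,\Gamma]=0$ and the Hermitian operator
$V$ has trace norm at most one. Then $C=ig[V,\Gamma]$ and
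$\eps_\infty\le2|g|\,\|\Gamma\|$. The quadratic bound guarantees the arrow of time
when $Ng\to0$. Statement 1 guarantees it as soon as $g\to0$, however slowly.

\section{Arrow of Time in the Instantaneous Decay Rate}

The classical value $\Gamma_c$ involves a macroscopic average. One may also ask
how much the exact quantity $\bar\Gamma$ can grow between two instants. When the
energy has quantum numbers of its own, the answer contains only the square root of
a logarithm.

\medskip\noindent
{\bf Statement 3.} {\it Let $E$ have an orthonormal eigenbasis, let $d\le\infty$
be the dimension of the space, and let $\eps_\infty<\infty$. For any two points of
the $\tau$-plane, with $W=\|\Delta t\,\Gamma+\Delta\beta\,E\|$,
\begin{equation}\label{inst}
\Delta t\,\Delta\bar\Gamma+\Delta\beta\,\Delta\bar E\le
14\,|\Delta\tau|\sqrt{\eps_\infty\log\big(1+\min\{d,2W\}\big)} .
\end{equation}
The logarithmic factor has the optimal order, both in $d$ and in $W$.}

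\medskip
At constant temperature, $\bar\Gamma$ therefore grows by at most
$14\sqrt{\eps_\infty\log(1+d)}$ during the whole evolution. Even for infinitely
many levels, growth by a fixed amount takes a time exponentially large in
$1/\eps_\infty$.

It is enough to prove (\ref{inst}) for finite $d$. Indeed, let $P$ project onto
finitely many eigenvectors of $E$. The pair $PEP$, $P\Gamma P$ has $PCP$ in place
of $C$, so neither $\eps_\infty$ nor $W$ increases. As $P\to1$, these operators
and their exponentials converge strongly.

Let $A=\Delta\tau A_0$, $G=A+A^\dagger$, $\eps=|\Delta\tau|^2\eps_\infty$ and
$R=\min\{d,2W\}$. We may assume $W=\|G\|>0$. By (\ref{seg}) and (\ref{d1}), the
left side of (\ref{inst}) is $u'(0)-u'(1)$. For $0\le s\le1$, write the polar
decomposition
\[
e^{sA}=Ue^{B/2},\qquad B(s)=\log\big(e^{sA^\dagger}e^{sA}\big).
\]
Equation (\ref{d1}) gives $\|B\|\le W$. Fix $s$ and work in an eigenbasis of $B$,
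with eigenvalues $b_1\le\dots\le b_d$. Put $z_{ij}=b_i-b_j$ and
$I_{ij}=[\min(b_i,b_j),\max(b_i,b_j))$.

Since $A$ commutes with $e^{sA}$, we have $U^\dagger AU=e^{B/2}Ae^{-B/2}$. This
matrix has the entries $e^{z_{ij}/2}A_{ij}$. If $Q$ is the spectral projection of
$B$ for $(-\infty,\mu]$, then
\[
\tr Q[A,A^\dagger]=\sum_{b_j\le\mu<b_i}\big(|A_{ji}|^2-|A_{ij}|^2\big).
\]
Subtract the same identity for $U^\dagger AU$. Both traces are at most $\eps$ in
modulus, because a finite-dimensional commutator is traceless. We obtain, for
every $\mu$,
\begin{equation}\label{cut}
\sum_{i,j:\ \mu\in I_{ij}}|e^{z_{ij}}-1|\,|A_{ij}|^2\le2\eps .
\end{equation}

Next, $(e^B)'=A^\dagger e^B+e^BA$. The entries of the left side are
$B'_{ij}(e^{b_i}-e^{b_j})/z_{ij}$, with the limiting value when $z_{ij}=0$. Hence
\[
B'-G=Y+Y^\dagger,\qquad Y_{ij}=f(z_{ij})A_{ij},\qquad
f(z)=\frac{z}{1-e^{-z}}-1,\quad f(0)=0 .
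\]
For $z>0$ one has $0\le f(z)\le z$ and $\max\{z,z^2\}\le e^z-1$. For $z<0$ one has
$|f(z)|\le1-e^z\le\min\{1,|z|\}$. In both cases
\begin{equation}\label{f}
f(z)^2\le\min\{1,|z|\}\,|e^z-1| .
\end{equation}

Take a unit vector $v$. Put $p_i=|v_i|^2$, and let $p_{ij}$ be the sum of all
$p_l$ with $b_l$ in the closed interval between $b_i$ and $b_j$. There is a
positive measure $\nu$ of mass at most $3$ such that
\begin{equation}\label{nu}
\nu(I_{ij})\ge\min\{1,|z_{ij}|\}\,(p_{ij}+1/R).
\end{equation}
For $R=2W$, take the density
$\sum_lp_l{\bf1}_{[b_l-1,b_l+1]}+(2W)^{-1}{\bf1}_{[-W,W]}$. For $R=d$, place an
atom in each gap between consecutive distinct eigenvalues. Give it the weight
$1/d$ plus the total probability of the two adjacent eigenspaces.

Integrate (\ref{cut}) against $\nu$. Then (\ref{f}), (\ref{nu}) and the
Cauchy--Schwarz inequality give
\[
|\langle v,Yv\rangle|^2\le6\eps\sum_{i,j}\frac{p_ip_j}{p_{ij}+1/R}
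\le6\eps\int_0^1\!\!\int_0^1\frac{d\rho\,d\rho'}{|\rho-\rho'|+1/R}
\le12\,\eps\log(1+R).
\]
For the middle inequality, divide $[0,1]$ into consecutive intervals of lengths
$p_i$; points of the $i$-th and $j$-th intervals are at most $p_{ij}$ apart. Thus
$\|B'-G\|\le\theta$, where $\theta=7\sqrt{\eps\log(1+R)}$. As $B(0)=0$, we get
$\|B(1)-G\|\le\theta$. For $\|x\|=1$, Jensen's inequality now yields
\[
u(1)-u(0)=\log\langle x,e^{B(1)}x\rangle\ge\langle x,B(1)x\rangle
\ge u'(0)-\theta .
\]
The same argument for $-A$, started from the other end, gives
$u(0)-u(1)\ge-u'(1)-\theta$. The sum of the two inequalities is (\ref{inst}).

To prove optimality, we use a triangular Toeplitz matrix of the kind familiar from
logarithmic bounds on triangular truncation (compare \cite{kahan}). Let $S$ be the
nilpotent shift on ${\mathbb C}^d$, let $\lambda>0$, and put
\[
A_0=\lambda\sum_{k=1}^{d-1}\frac{S^k}{k}=-\lambda\log(1-S),\qquad
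\eta=\sum_{k=1}^{d-1}\frac1k .
\]
Then $A_0=P\Lambda P$, where $\Lambda$ is the same polynomial in the bilateral
shift and $P$ projects onto $d$ consecutive sites. Since $\Lambda$ is normal,
$[A_0,A_0^\dagger]\le P\Lambda^\dagger(1-P)\Lambda P$. The right side is positive
and has trace $\lambda^2\sum_{k<d}k\cdot k^{-2}$, so $\eps_\infty\le\lambda^2\eta$.

Take $\beta=0$ and the initial vector with equal components. Then
\[
-\bar\Gamma(0)=\frac{2\lambda}{d}\sum_{k=1}^{d-1}\frac{d-k}{k}
\ge2\lambda(\eta-1).
\]
At $t=d/\lambda$ the propagator is $(1-S)^{-d}$. Its norm is at most
$\sum_{k<d}\binom{d+k-1}{k}\le4^d$. By the mean value theorem, there is a
$t\le d/\lambda$ with $-\bar\Gamma(t)\le2\lambda\log4<3\lambda$. Therefore, as
$d\to\infty$,
\[
\bar\Gamma(t)-\bar\Gamma(0)\ge\lambda(2\eta-5)
\ge(2-o(1))\sqrt{\eps_\infty\log d}\,.
\]
Since $W\le2d\eta$ here, this proves optimality in both $d$ and $W$.

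For $\lambda=1/\log d$, these operators are uniformly bounded and
$\eps_\infty\to0$, while $\bar\Gamma$ grows by at least $2-o(1)$. So the
macroscopic averaging in Statement 1 cannot be replaced by a bound valid for every
pair of instants.

\section{Conclusion}

We have shown that the classical arrow of time of \cite{ak2} does not need the
decay operator to be an exact symmetry. It holds on the time scale $N$ whenever
$\eps_N\to0$, for all initial states and in all stable regimes, including those in
which the classical values jump. This condition is optimal because the largest
defect of logarithmic convexity over a time $T$ is $D(T)$, up to absolute
constants. For a commutator of finite trace norm, the defect grows at most
linearly in time. For pure point energy spectrum we have also found the exact
order of the possible growth of the instantaneous decay rate.

The optimality refers to bounds on the numbers $\eps_k$: an individual system may
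have an arrow of time without satisfying our condition. We have not optimized the
constants, and we have treated only the variables $E$ and $\Gamma$, without their
conjugate momenta. Natural next steps are the extension to unbounded operators,
which field theory requires, and the extension of Statement 3 to continuous energy
spectrum.

\end{document}
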